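\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath}

\def\F{\mathbb F}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\D{\Delta}
\def\G{\Gamma}
\def\O{\Omega}
\def\la{\langle}
\def\ra{\rangle}
\def\no{\noindent}
\def\pf{\noindent{\it Proof. }}
\def\hal{\hfill$\Box$\par\vskip 2mm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{The diameter of the common divisor graph of a transitive permutation group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The common divisor graph of a finite transitive permutation group has the subdegrees greater than 1 as its vertices, two of them being joined if they are not coprime. Isaacs and Praeger proved in 1993 that its components have diameter at most 4, and left open whether 4 occurs. We show that it does, for a group of degree 132. We also prove that the correct bound is 3 for soluble groups and for groups with a regular normal subgroup. As a consequence, 3 is the sharp bound for the graph on the orbit sizes of an arbitrary group of automorphisms of a finite group.
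\end{abstract}

\section{Introduction}

The {\it common divisor graph} $\G(G)$ of a finite transitive permutation group $G$ was defined by Isaacs and Praeger in \cite{IP}. Its vertices are the subdegrees of $G$ greater than 1, a subdegree being the size of an orbit of a point stabilizer, and two vertices are joined if they have a common prime factor. For instance, $\G(G)$ is a single vertex when $G$ is $\frac32$-transitive. It has diameter at most 2 when $G$ is primitive, since by a theorem of Weiss the largest subdegree is then joined to every other vertex (see \cite[\S17]{W}). Another family of examples, studied earlier by Yuster \cite{Y}, comes from a group $A$ of automorphisms of a finite group $N$. The semidirect product $NA$ acts transitively on $N$, and its subdegrees are the sizes of the $A$-orbits. In this case we write $\G(A,N)$ for the graph.

Isaacs and Praeger showed that $\G(G)$ has at most two connected components, each of diameter at most 4. They had no example of diameter 4, and to our knowledge none has been found since; the surveys \cite{CC,L} give the background. Their results were extended to association schemes in \cite{C}, and the bound 4 appears again for the graphs attached to skew braces in \cite{PV}. Better bounds are known for certain graphs $\G(A,N)$. The diameter is at most 3 when $A$ is the group of inner automorphisms \cite{CHM}, and more generally when $A$ is induced by a group containing $N$ as a normal subgroup \cite{BFM}. It is at most 2 when $N$ is a completely reducible $A$-module \cite{DGPS}.

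Our first result settles the problem for transitive groups in general.

\begin{theorem}\label{four}
There is a transitive permutation group $G$ of degree $132$ with the subdegrees given in Table $\ref{subd}$. Its common divisor graph is the path
\[
5 \;\mbox{---}\; 10 \;\mbox{---}\; 6 \;\mbox{---}\; 33 \;\mbox{---}\; 11,
\]
of diameter $4$.
\end{theorem}

\begin{table}[ht]
\caption{Subdegrees of the group in Theorem \ref{four}}\label{subd}
\[
\begin{array}{|l|cccccc|}
\hline
\hbox{subdegree} & 1 & 5 & 6 & 10 & 11 & 33 \\
\hline
\hbox{number of suborbits} & 1 & 1 & 1 & 1 & 4 & 2 \\
\hline
\end{array}
\]
\end{table}

\no {\bf Remarks } 1. The group is built from $PGL_2(11)$, acting on the points and blocks of the $2$-$(11,5,2)$ design. The construction gives an example of degree $44\cdot 3^e$ for every $e\ge 1$.

\vspace{2mm}
\no 2. The orbitals of $G$ form an association scheme, so diameter 4 also occurs in the setting of \cite{C}.

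\vspace{4mm}
The second result shows that no such example can be soluble, or can come from a group of automorphisms.

\begin{theorem}\label{three}
Let $G$ be a finite transitive permutation group, and suppose that one of the following holds:
\begin{itemize}
\item[(i)] $G$ has a regular normal subgroup;
\item[(ii)] $G$ has a soluble transitive normal subgroup.
\end{itemize}
Then every component of $\G(G)$ has diameter at most $3$.
\end{theorem}

Part (i) can be restated as follows. There is no solubility, coprimality or complete reducibility hypothesis.

\begin{cor}\label{aut}
If $A$ is any group of automorphisms of a finite group $N$, then every component of $\G(A,N)$ has diameter at most $3$.
\end{cor}

\no {\bf Remarks } 1. The bound 3 is attained by a soluble subgroup of $GL_4(7)$ acting on vectors, so it is sharp in both parts of Theorem \ref{three}. Normality is needed in both parts, as the group in Theorem \ref{four} contains a soluble regular subgroup. These facts are verified at the end of Section \ref{sec2}.

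\vspace{2mm}
\no 2. For finite groups, Corollary \ref{aut} contains the diameter bounds of \cite{CHM} and \cite{BFM}. It also lowers the bound in \cite{PV} from 4 to 3, since both graphs considered there are defined by groups of automorphisms of the additive group of the brace.

\vspace{2mm}
\no 3. We do not know whether every group $G$ for which $\G(G)$ has diameter 4 must involve $PSL_2(11)$.

\vspace{4mm}
A counterexample to Corollary \ref{aut} would contain an $A$-invariant subgroup $L\ne 1$ on which every orbit has size coprime to $|L|$. Coprime actions have this property. So do $\frac12$-transitive actions, in which all orbits on non-identity elements have the same size, since that size divides $|L|-1$. Our treatment of $L$ adapts two arguments from the classification of $\frac12$-transitive linear groups by Liebeck, Praeger and Saxl \cite{LPS}. The first turns a condition on all orbit sizes into a covering of the space by fixed point sets. The second \cite[Lemma 2.3]{LPS} places the stabilizer of a vector inside the stabilizer of a subspace containing it, so that the orbit size factorizes and the hypothesis passes to a smaller action. Here cosets take the place of subspaces. The outcome is the following extension of a lemma of Hartley and Turull \cite{HT}, who treated the case where $|A|$ is coprime to $|L|$.

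\begin{proposition}\label{linear}
Let a finite group $A$ act by automorphisms on a finite group $L$, and suppose that every orbit has size coprime to $|L|$. Then the following hold:
\begin{itemize}
\item[(i)] there is an $A$-equivariant bijection from $L$ to a direct sum of irreducible $A$-modules over finite prime fields (of possibly different characteristics);
\item[(ii)] if $x,y\in L$ lie in orbits of coprime sizes, then there exists $w\in L$ such that $C_A(w)=C_A(x)\cap C_A(y)$.
\end{itemize}
\end{proposition}

Theorem \ref{four} is proved in Section \ref{sec2}, Proposition \ref{linear} in Section \ref{sec3}, and Theorem \ref{three} in Section \ref{sec4}. The last two depend on the classification of finite simple groups, through the results quoted in Theorem \ref{quoted}.

\section{Proof of Theorem \ref{four}}\label{sec2}

Let $X=PGL_2(11)$ and $S=PSL_2(11)$. By \cite{Atlas}, $S$ has two classes of subgroups isomorphic to $A_5$, and these are interchanged by $X$. The two corresponding actions of $S$ of degree 11 are 2-transitive and have the same permutation character.

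Let $H\cong A_5$ be a subgroup of $S$, and let $\D$ be the set of 22 right cosets of $H$ in $X$. Then $S$ has two orbits $\D_1,\D_2$ on $\D$, affording the two actions above. Choose the notation so that $H=X_\d$ with $\d\in\D_1$. The orbits of $H$ on $\D_1$ have sizes 1 and 10. As the permutation characters are equal, $H$ also has two orbits on $\D_2$. It fixes no point of $\D_2$, since the stabilizers of these points lie in the other class. The only way to write 11 as the sum of the indices of two proper subgroups of $A_5$ is $5+6$, so these are the sizes of the orbits of $H$ on $\D_2$.

Let $T=C_3\wr C_2$ act on $I=\{1,\ldots,6\}$ with blocks $\{1,2,3\}$ and $\{4,5,6\}$. The stabilizer of 1 in $T$ is $T_1=\la (4\,5\,6)\ra$. Define
\[
R=\{(x_1,\ldots,x_6)\in X^6 : Sx_1=\cdots=Sx_6\}.
\]
This subgroup of $X^6$ is normalized by $T$. We take $G=RT\le X\wr T$, in the imprimitive action on $\O=\D\times I$. Since $R$ projects onto each factor $X$ and $T$ is transitive on $I$, the group $G$ is transitive of degree 132.

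Let $\a=(\d,1)$. An element $(x_1,\ldots,x_6)t$ of $G$ fixes $\a$ if and only if $t\in T_1$ and $x_1\in H$. As $H\le S$, the second condition forces every $x_i$ to lie in $S$. Thus
\[
G_\a=(H\times S^5)\,T_1 .
\]
The orbits of $G_\a$ on $\D\times\{1\}$ are those of $H$, of sizes $1,10,5,6$. The remaining orbits are the four sets $\D_j\times\{i\}$ with $j\in\{1,2\}$ and $i\in\{2,3\}$, of size 11, and the two sets $\D_j\times\{4,5,6\}$, of size 33. This gives Table \ref{subd}, and the graph is the stated path.

\vspace{2mm}
This completes the proof of Theorem \ref{four}.

\vspace{4mm}
We now justify the remarks in the Introduction. If $T$ is replaced by $C_{3^e}\wr C_2$, of degree $2\cdot 3^e$, the same calculation applies with $11\cdot 3^e$ in place of 33.

Next, let $E\le X$ be the dihedral group of order 22 consisting of the maps $t\mapsto \pm t+b$ with $b\in\F_{11}$. Its subgroup of order 11 is regular on each $\D_j$, and $E\not\le S$ because $-1$ is not a square modulo 11. Hence $E$ is regular on $\D$. The diagonal copy of $E$ in $R$ commutes with $T$, and $T$ has a regular subgroup $C_6$. So $E\times C_6$ is a soluble regular subgroup of $G$.

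Finally, let $U=W=\F_7^2$, and let $A$ be the soluble group consisting of the maps
\[
(u,w)\mapsto \big(u\,{\rm diag}(-1,3)^i+w\phi,\ w\,{\rm diag}(1,2)^j\big)
\]
on $U\oplus W$, where $i,j$ are integers and $\phi\in{\rm Hom}(W,U)$. The nonzero vectors in $U$ lie in orbits of sizes 2 and 6, and the vectors outside $U$ lie in orbits of sizes 49 and 147. Thus $\G(A,U\oplus W)$ is the path with consecutive vertices $2,6,147,49$, of diameter 3.

\section{Proof of Proposition \ref{linear}}\label{sec3}

From now on all groups are finite. We shall need four known results. In (i) and (ii), the usual assumption that one of the two groups is soluble holds by the Odd Order Theorem.

\begin{thm}\label{quoted}
\begin{itemize}
\item[(i)] {\rm (Glauberman; see \cite[Lemma 3.24]{I})} Let $Y$ act on a group $M$ of coprime order. If the semidirect product $MY$ acts on a set with $M$ transitive, then $Y$ has a fixed point.
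\item[(ii)] {\rm (\cite[Lemma 2.6.2]{HT})} Let $Y$ act on a group $M$ of coprime order. Then there is a $Y$-equivariant bijection from $M$ to an abelian group on which $Y$ acts by automorphisms.
\item[(iii)] {\rm (\cite{S})} A non-abelian simple group $T$ is not the union of the ${\rm Aut}(T)$-conjugates of a proper subgroup.
\item[(iv)] {\rm (\cite{DGPS})} Let $V$ be a finite completely reducible $\F_pY$-module. If $v,w\in V$ lie in orbits of coprime sizes $m$ and $n$, then the orbit of $v+w$ has size $mn$; equivalently, $C_Y(v+w)=C_Y(v)\cap C_Y(w)$.
\end{itemize}
\end{thm}

We begin with the covering argument.

\begin{lem}\label{cover}
Let $A$ act faithfully on $M=T_1\times\cdots\times T_s$, a direct product of isomorphic non-abelian simple groups. If a prime $p$ divides the size of no $A$-orbit on $M$, then $p$ does not divide $|A|$.
\end{lem}

\pf Let $P$ be a Sylow $p$-subgroup of $A$. Every element of $M$ is fixed by some Sylow $p$-subgroup, so
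\begin{equation}\label{union}
M=\bigcup_{g\in A}C_M(P^g).
\end{equation}
The group $A$ permutes the factors $T_i$, and hence acts on $\{1,\ldots,s\}$. Let $F$ be the set of indices fixed by $P$, and suppose that there is an index $i_0\notin F$. Take distinct primes $q_1,q_2$ dividing $|T_1|$. Choose $x=(x_1,\ldots,x_s)\in M$ such that $x_i$ has order $q_1$ for $i\in F$, $x_{i_0}$ has order $q_2$, and all other coordinates are trivial.

By (\ref{union}), $x$ is fixed by a conjugate $Q$ of $P$. Then $Q$ fixes $i_0$ and lies in the setwise stabilizer $A_F$. The pointwise stabilizer of $F$ is normal in $A_F$ and contains $P$, so it contains every Sylow $p$-subgroup of $A_F$, and in particular $Q$. Hence $Q$ fixes more indices than its conjugate $P$, which is absurd.

Thus $P$ lies in the kernel $A_0$ of the action on the indices. As $A_0$ is normal in $A$, all Sylow $p$-subgroups of $A$ lie in $A_0$ and are conjugate there. Intersecting (\ref{union}) with $T_i$ gives
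\[
T_i=\bigcup_{g\in A_0}C_{T_i}(P)^g .
\]
By Theorem \ref{quoted}(iii), $P$ centralizes each $T_i$, and so $P=1$. \hal

\begin{lem}\label{step}
Let $Y$ act on a group $M$, and let $MY$ act on a set $\Sigma$ with $M$ regular. Suppose that $Y$ has an orbit on $\Sigma$ of size coprime to $|M|$, and that either $M$ is abelian or $|Y:C_Y(M)|$ is coprime to $|M|$. Then $Y$ fixes a point of $\Sigma$.
\end{lem}

\pf Let $\Lambda$ be the given orbit. If $M$ is abelian, write it additively and identify $\Sigma$ with $M$, so that $Y$ acts by affine maps. Multiplication by $|\Lambda|$ is invertible on $M$, and the point $|\Lambda|^{-1}\sum_{\lambda\in\Lambda}\lambda$ is fixed by $Y$.

In the other case, let $C=C_Y(M)$. Since $C$ commutes with the transitive group $M$, its orbits on $\Sigma$ have a common size, which divides $|M|$. Since $C$ is normal in $Y$, this size also divides $|\Lambda|$. So $C$ acts trivially on $\Sigma$, and Theorem \ref{quoted}(i) applies to $Y/C$. \hal

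The next lemma replaces Glauberman's lemma when only the orbit sizes are coprime to $|L|$. Note that $L$ need not be normal in $N$.

\begin{lem}\label{coset}
Let $A$ act on a group $N$, and let $L$ be an $A$-invariant subgroup on which every $A$-orbit has size coprime to $|L|$. If $z\in N$ and $|z^A|$ is coprime to $|L|$, then the setwise stabilizer of $zL$ in $A$ fixes an element of $zL$.
\end{lem}

\pf We use induction on $|L|$, the case $L=1$ being clear. Let $Y$ be the stabilizer of $zL$, so that $C_A(z)\le Y$. Let $M$ be maximal among the proper $A$-invariant normal subgroups of $L$. Then $L/M$ is either abelian or a direct product of isomorphic non-abelian simple groups. The $A$-orbits on $L/M$ have sizes coprime to $|L|$. So in the non-abelian case, Lemma \ref{cover} shows that the group induced by $A$ on $L/M$ has order coprime to $|L/M|$.

The semidirect product of $L/M$ and $Y$ acts on the set $\{zlM: l\in L\}$, with $L/M$ acting regularly by right multiplication. The size of the $Y$-orbit of $zM$ divides $|Y:C_A(z)|$, so it is coprime to $|L|$. By Lemma \ref{step}, $Y$ stabilizes a coset $zlM$.

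Now $C_A(z)$ fixes $z$ and stabilizes $zlM$, so it stabilizes $lM$. Since $|l^A|$ is coprime to $|M|$, the inductive hypothesis, applied to $M$ and $l$, gives an element $l'\in lM$ fixed by $C_A(z)$. Then $z'=zl'$ is fixed by $C_A(z)$, so the size of its $A$-orbit is coprime to $|M|$. Apply the inductive hypothesis again, this time to $M$ and $z'$. The stabilizer of $z'M=zlM$ contains $Y$, and so $Y$ fixes an element of $z'M\subseteq zL$. \hal

We can now prove part (i) of the proposition, by induction on $|L|$. Assume that $L\ne 1$.

Suppose first that $L$ has an $A$-invariant normal subgroup $M$ with $1<M<L$. By Lemma \ref{coset}, each coset of $M$ in $L$ contains an element fixed by the stabilizer of that coset. Choose such an element for one coset in each $A$-orbit, and take its images under $A$. This defines an $A$-equivariant map $\sigma:L/M\to L$ with $\sigma(c)\in c$ for all $c$. Then $(c,\mu)\mapsto \sigma(c)\mu$ is an $A$-equivariant bijection
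\[
L/M\times M\longrightarrow L.
\]
Both $L/M$ and $M$ satisfy the hypothesis of the proposition, so (i) follows by induction.

Now suppose that there is no such $M$. If $L$ is abelian, then it is an irreducible module and there is nothing to prove. Otherwise $L$ is a direct product of isomorphic non-abelian simple groups, and $|A:C_A(L)|$ is coprime to $|L|$ by Lemma \ref{cover}. Theorem \ref{quoted}(ii) allows us to replace $L$ by an abelian group of the same order. This order is not a prime power, so the new group has a proper nontrivial characteristic subgroup, and the previous paragraph applies. Hence (i) holds.

For (ii), we may assume by (i) that $L=\bigoplus_p V_p$, where each $V_p$ is a completely reducible $\F_pA$-module. The components $x_p,y_p$ of $x,y$ in $V_p$ lie in orbits of coprime sizes. So $C_A(x_p+y_p)=C_A(x_p)\cap C_A(y_p)$ for every $p$ by Theorem \ref{quoted}(iv), and we can take $w=x+y$.

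\vspace{2mm}
This completes the proof of Proposition \ref{linear}.

\section{Proof of Theorem \ref{three}}\label{sec4}

Let $G$ be transitive on a finite set $\O$. For $\a,\b\in\O$ write
\[
d(\a,\b)=|G_\a:G_{\a\b}|.
\]
All point stabilizers have the same order, so $d(\a,\b)=d(\b,\a)$. Denote distance in $\G(G)$ by $\rho$, with $\rho=\infty$ between different components. The first three lemmas are essentially due to Isaacs and Praeger \cite{IP}. We give proofs in the form that we need.

\begin{lem}\label{tri}
Suppose that $m=d(\a,\b)$ and $n=d(\a,\g)$ are coprime, and let $u=d(\b,\g)$. Then the following hold:
\begin{itemize}
\item[(i)] $G_{\a\g}$ is transitive on $\b^{G_\a}$;
\item[(ii)] $u$ divides $mn$, and $u\ge\max(m,n)$;
\item[(iii)] if $G_{\b\g}\le G_\a$, then $u=mn$.
\end{itemize}
\end{lem}

\pf Coprimality gives $G_\a=G_{\a\b}G_{\a\g}$, and hence (i). It also shows that $G_{\a\b\g}$ has index $mn$ in $G_\a$, and therefore in $G_\b$ and in $G_\g$. Since $G_{\a\b\g}\le G_{\b\g}$, it follows that $u$ divides $mn$, and that (iii) holds. Finally, $G_{\a\b\g}$ is the intersection of two subgroups of $G_\b$ of indices $m$ and $u$, so $mn\le mu$. Working in $G_\g$ instead gives $mn\le nu$. \hal

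Let $M$ be a nonempty set of vertices of $\G(G)$. Form a graph on $\O$ by joining $\a$ to $\b$ when $d(\a,\b)\in M$, and call its connected components the {\it $M$-blocks}. They are permuted transitively by $G$. For an $M$-block $B$, the group
\[
K(B)=\la G_\b:\b\in B\ra
\]
stabilizes $B$, and all its orbits on $B$ have size
\[
k(M)=|K(B):G_\b|\qquad(\b\in B).
\]
If $d(\a,\b)=m\in M$ with $\a\in B$, then the $K(B)$-orbit of $\b$ contains $\b^{G_\a}$. Hence $k(M)\ge m>1$. We write $k(m)$ for $k(\{m\})$.

Say that a vertex $n$ {\it absorbs} a vertex $m$ if $m$ and $n$ are coprime, and $d(\b,\g)=n$ whenever $d(\a,\b)=m$ and $d(\a,\g)=n$.

\begin{lem}\label{absorb}
If $n$ absorbs every member of $M$, then $k(M)$ divides $n$.
\end{lem}

\pf Choose $\a,\g$ with $d(\a,\g)=n$, and let $B$ be the $M$-block containing $\a$. Following paths from $\a$, we see that $d(\b,\g)=n$ for all $\b\in B$. Put $X=K(B)\cap G_\g$.

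We claim that $\d^g\in\d^X$ whenever $\b,\d\in B$ and $g\in G_\b$. The proof is by induction on the length of a shortest path from $\b$ to $\d$, the claim being clear if $\b=\d$. Let $\b'$ be the point following $\b$ on such a path. By Lemma \ref{tri}(i), there exists $x\in G_{\b\g}\le X$ such that $gx^{-1}$ fixes $\b'$. By induction $\d^{gx^{-1}}\in\d^X$, and the claim follows.

Therefore $X$ and $K(B)$ have the same orbits on $B$. As $G_{\a\g}\le X\le G_\g$, we conclude that $k(M)=|X:G_{\a\g}|$ divides $|G_\g:G_{\a\g}|=n$. \hal

\begin{lem}\label{far}
Let $m<n$ be vertices with $\rho(m,n)\ge 3$. Then the following hold:
\begin{itemize}
\item[(i)] $n$ absorbs $m$, and so $k(m)$ divides $n$;
\item[(ii)] every vertex $t$ with $\rho(t,n)\ge 3$ satisfies $t<n$.
\end{itemize}
\end{lem}

\pf (i) In the notation of Lemma \ref{tri}, $u$ divides $mn$ and $u\ge n>m$. So $u$ has a common factor with $n$. Since $\rho(m,n)\ge 3$, it follows that $u$ is coprime to $m$. Hence $u$ divides $n$, and $u=n$.

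(ii) Suppose that $t>n$. Then $k(n)$ divides $t$, by (i). Choose $\a,\g$ with $d(\a,\g)=n$, and let $B$ and $B'$ be the $\{m\}$-block and the $\{n\}$-block containing $\a$. Since $n$ absorbs $m$, we have $d(\b,\g)=n$ for all $\b\in B$, and so $B\subseteq B'$. Thus $G_\a\le K(B)\le K(B')$, and $k(m)$ divides $k(n)$. Now $k(m)>1$ divides both $n$ and $t$, a contradiction. \hal

We now begin the proof of Theorem \ref{three}. Suppose that $G$ is a counterexample. Then there are vertices $m<n$ with $\rho(m,n)=4$. Let $a$ be the middle vertex of a path of length 4 between them, and let $\pi$ be the set of primes dividing $n$. Observe that $m$ and $a$ are coprime $\pi'$-numbers, and that $k(m)$ is a $\pi$-number by Lemma \ref{far}(i).

\begin{lem}\label{config}
The following hold:
\begin{itemize}
\item[(i)] $ma$ is not a subdegree of $G$;
\item[(ii)] every subdegree is either a $\pi'$-number or a multiple of $k(m)$;
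\item[(iii)] there exist $\a,\b,\g\in\O$ such that $d(\a,\b)=m$, $d(\a,\g)=a$, and $|\la G_\a,G_\b,G_\g\ra:G_\a|$ is a $\pi$-number.
\end{itemize}
\end{lem}

\pf (i) A vertex $ma$ would have a common factor with $m$, and also with the vertex between $a$ and $n$ on our path. This would give $\rho(m,n)\le 3$.

(ii) Let $t$ be a subdegree which is not coprime to $n$. Then $\rho(t,m)\ge 3$. If $t<m$, then Lemma \ref{far}(ii), applied to the pair $t<m$, gives $n<m$, which is false. So $t>m$, and $k(m)$ divides $t$ by Lemma \ref{far}(i).

(iii) Let $M$ be the set of vertices $t$ with $\rho(t,n)\ge 3$. By Lemma \ref{far}, $n$ absorbs every member of $M$, so $k(M)$ divides $n$ by Lemma \ref{absorb}. On the other hand $k(m)$ does not divide $a$, so $a$ does not absorb $m$. Hence there exist $\a,\b,\g$ with $d(\a,\b)=m$, $d(\a,\g)=a$ and $u=d(\b,\g)\ne a$. By Lemma \ref{tri}(ii), $u$ divides $ma$ and $u>a$, so $u$ has a common factor with $m$. Therefore $u\in M$. As $m\in M$ as well, the points $\a,\b,\g$ lie in a single $M$-block $B$. Thus $\la G_\a,G_\b,G_\g\ra\le K(B)$, and the index in (iii) divides $k(M)$. \hal

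In each case of the theorem we shall contradict Lemma \ref{config}(i).

\vspace{2mm}
\no {\bf Case (i).} Suppose that $G$ has a regular normal subgroup $N$. Identify $\O$ with $N$, so that $N$ acts by right multiplication and the stabilizer $A$ of the identity acts by conjugation. The subdegrees are the sizes of the $A$-orbits on $N$. Choose $x,z\in N$ with $|x^A|=m$ and $|z^A|=a$.

Let $B$ be the $\{m\}$-block containing the identity, and put $L=K(B)\cap N$. Since $A\le K(B)$, we have $K(B)=LA$. So $L$ is $A$-invariant, and its order is the $\pi$-number $k(m)>1$. Every $A$-orbit on $L$ has size less than $|L|$, and this size is therefore a $\pi'$-number by Lemma \ref{config}(ii). Hence Proposition \ref{linear} and Lemma \ref{coset} apply to $L$.

We first move $x$ into $L$. As $x\in B$, its stabilizer $x^{-1}Ax$ lies in $K(B)$. So for $g\in A$ we have $x^{-1}x^g=(x^{-1}g^{-1}x)g\in K(B)\cap N=L$. Thus $A$ stabilizes $xL$, and by Lemma \ref{coset} it fixes an element $x_0\in xL$. Writing $x=x_0x_1$ with $x_1\in L$, we have $C_A(x_1)=C_A(x)$.

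Next let $Y$ be the stabilizer of $zL$ in $A$. By Lemma \ref{coset}, $Y$ fixes an element $z_0\in zL$. An element of $A$ which fixes some member of $zL$ must lie in $Y$, and so must fix $z_0$. Therefore
\begin{equation}\label{factor}
C_A(z_0w)=Y\cap C_A(w)\quad\hbox{for all }w\in L.
\end{equation}
Write $z=z_0z_1$ with $z_1\in L$. By (\ref{factor}) we have $C_A(z)=Y\cap C_A(z_1)$, so the size of the orbit of $z_1$ divides $a$.

Now $x_1$ and $z_1$ lie in orbits of coprime sizes. By Proposition \ref{linear}(ii), there exists $w\in L$ with $C_A(w)=C_A(x_1)\cap C_A(z_1)$. A second application of (\ref{factor}) gives
\[
C_A(z_0w)=Y\cap C_A(x_1)\cap C_A(z_1)=C_A(x)\cap C_A(z).
\]
This subgroup has index $ma$ in $A$. So $ma$ is a subdegree, contrary to Lemma \ref{config}(i).

\vspace{2mm}
\no {\bf Case (ii).} Here we need one further lemma, which holds for any set of primes $\pi$.

\begin{lem}\label{sol}
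Let $K$ be a group with a soluble normal subgroup $N$. Let $H_1,H_2,H_3$ be subgroups of the same order, such that $K=NH_i$ and $|K:H_i|$ is a $\pi$-number for each $i$. If the indices $m_j=|H_1:H_1\cap H_j|$ $(j=2,3)$ are coprime $\pi'$-numbers, then $H_2\cap H_3\le H_1$.
\end{lem}

\pf We use induction on $|K|$. By Dedekind's law we may assume that $K=\la H_1,H_2,H_3\ra$, and clearly we may assume that $N\ne 1$. Let $V\le N$ be a minimal normal subgroup of $K$, an elementary abelian $p$-group. If $V$ lies in all the $H_i$, the result follows by passing to $K/V$. So suppose that this is not the case. Then $p$ divides some $|VH_i:H_i|$, and so $p\in\pi$.

For $j=2,3$, the subgroup $H_1\cap H_j$ has $p'$-index $m_j$ in both $H_1$ and $H_j$. It therefore contains the normal $p$-subgroups $V\cap H_1$ and $V\cap H_j$ of these groups. Hence the three subgroups $V\cap H_i$ are equal. They are then normal in $K$, and so are trivial by the minimality of $V$. The images of the $H_i$ in $K/V$ satisfy the hypotheses of the lemma, with the $m_j$ replaced by divisors. By induction,
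\begin{equation}\label{modV}
H_2\cap H_3\le H_1V.
\end{equation}

For $j=2,3$, put $Y_j=H_1\cap H_jV$ and $Z_j=H_j\cap H_1V$. These are complements to $V$ in $H_1V\cap H_jV$, and $Y_j\cap Z_j=H_1\cap H_j$. Consider the action of $VY_j$ on the right cosets of $Z_j$. Here $V$ is regular, and the $Y_j$-orbit of the trivial coset has size dividing $m_j$. By Lemma \ref{step}, $Y_j$ has a fixed point. It follows that $Z_j=Y_j^{v_j}$ for some $v_j\in V$.

If $y\in H_1\cap H_j$, then $y$ and $y^{v_j}$ both lie in $Z_j$ and are congruent modulo $V$, so they are equal. Hence the index of $C_{H_1}(v_j)=H_1\cap H_1^{v_j}$ in $H_1$ divides $m_j$. Also, (\ref{modV}) gives
\[
H_2\cap H_3\le Z_2\cap Z_3\le H_1^{v_2}\cap H_1^{v_3}.
\]
It is therefore enough to show that $H_1^{v_2}\cap H_1^{v_3}\le H_1$.

If $H_1V<K$, this follows from the inductive hypothesis, applied to $H_1V$, its normal subgroup $V$, and the subgroups $H_1,H_1^{v_2},H_1^{v_3}$. If $H_1V=K$, then $V$ is an irreducible $\F_pH_1$-module. An element of $H_1^{v_2}\cap H_1^{v_3}$ has the form $y^{v_2}=y^{v_3}$ with $y\in H_1$, and then $y$ centralizes $v_2v_3^{-1}$. The $H_1$-orbits of $v_2$ and $v_3^{-1}$ have coprime sizes, so $y$ centralizes $v_2$ by Theorem \ref{quoted}(iv). Thus $y^{v_2}=y\in H_1$, as required. \hal

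Suppose now that $G$ has a soluble transitive normal subgroup $N$. Take $\a,\b,\g$ as in Lemma \ref{config}(iii), and let $K=\la G_\a,G_\b,G_\g\ra$. For $\d\in\{\a,\b,\g\}$ we have $G=NG_\d$, and hence $K=(N\cap K)G_\d$. So Lemma \ref{sol} applies to $K$, its normal subgroup $N\cap K$, and the subgroups $G_\a,G_\b,G_\g$. It shows that $G_{\b\g}\le G_\a$. By Lemma \ref{tri}(iii) we have $d(\b,\g)=ma$, and once more this contradicts Lemma \ref{config}(i).

\vspace{2mm}
This completes the proof of Theorem \ref{three}. Corollary \ref{aut} is case (i), applied to the action of $NA$ on $N$.

\begin{thebibliography}{99}

\bibitem{BFM} A. Beltr\'an, M.J. Felipe and C. Melchor, Graphs associated to conjugacy classes of normal subgroups in finite groups, {\it J. Algebra} {\bf 443} (2015), 335--348.

\bibitem{CC} A.R. Camina and R.D. Camina, The influence of conjugacy class sizes on the structure of finite groups: a survey, {\it Asian-Eur. J. Math.} {\bf 4} (2011), 559--588.

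\bibitem{C} R. Camina, Schemes and the IP-graph, {\it J. Algebraic Combin.} {\bf 28} (2008), 271--279.

\bibitem{CHM} D. Chillag, M. Herzog and A. Mann, On the diameter of a graph related to conjugacy classes of groups, {\it Bull. London Math. Soc.} {\bf 25} (1993), 255--262.

\bibitem{Atlas} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker and R.A. Wilson, {\it Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{DGPS} S. Dolfi, R. Guralnick, C.E. Praeger and P. Spiga, Coprime subdegrees for primitive permutation groups and completely reducible linear groups, {\it Israel J. Math.} {\bf 195} (2013), 745--772.

\bibitem{HT} B. Hartley and A. Turull, On characters of coprime operator groups and the Glauberman character correspondence, {\it J. Reine Angew. Math.} {\bf 451} (1994), 175--219.

\bibitem{I} I.M. Isaacs, {\it Finite Group Theory}, Graduate Studies in Mathematics 92, Amer. Math. Soc., 2008.

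\bibitem{IP} I.M. Isaacs and C.E. Praeger, Permutation group subdegrees and the common divisor graph, {\it J. Algebra} {\bf 159} (1993), 158--175.

\bibitem{L} M.L. Lewis, An overview of graphs associated with character degrees and conjugacy class sizes in finite groups, {\it Rocky Mountain J. Math.} {\bf 38} (2008), 175--211.

\bibitem{LPS} M.W. Liebeck, C.E. Praeger and J. Saxl, The classification of $\frac32$-transitive permutation groups and $\frac12$-transitive linear groups, {\it Proc. Amer. Math. Soc.} {\bf 147} (2019), 5023--5037.

\bibitem{PV} S. Properzi and A. Van Antwerpen, Common divisor graphs for skew braces, arXiv preprint, 2023.

\bibitem{S} J. Saxl, On a question of W. Jehne concerning covering subgroups of groups and Kronecker classes of fields, {\it J. London Math. Soc.} (2) {\bf 38} (1988), 243--249.

\bibitem{W} H. Wielandt, {\it Finite Permutation Groups}, Academic Press, 1964.

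\bibitem{Y} T. Yuster, Orbit sizes under automorphism actions in finite groups, {\it J. Algebra} {\bf 82} (1983), 342--352.

\end{thebibliography}

\end{document}
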